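\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Approximation of maps into singular real algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

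\begin{abstract}
Let $Y$ be a retract rational real algebraic variety with arbitrary singularities, and let $\K$ be a finite simplicial complex. We prove that a map $|\K|\to Y$ which is analytic on every simplex, and sends no edge into the singular locus, is a limit of maps that are regular on every simplex. In particular, on rational varieties the Nash maps in the approximation theorems of Lempert and Coste--Ruiz--Shiota can be replaced by regular maps when the source is a simplex. We then determine all compact connected real algebraic surfaces, singular or not, that admit such approximation of every continuous map. They are the rational surfaces that are topological manifolds and are resolved by trees of rational curves. Every closed connected surface occurs, in contrast with the nonsingular case.
\end{abstract}

\section{Introduction}

By a \emph{real algebraic variety} we mean an algebraic subset of some $\R^m$, with its regular functions in the sense of \cite{BCR}. Topological terms refer to the Euclidean topology, and \emph{analytic} means real analytic. A function on a closed simplex $\Delta$ is \emph{regular} if it is a quotient of polynomials whose denominator has no zero on $\Delta$. It is \emph{analytic} if it extends analytically to a neighborhood of $\Delta$ in the affine span of $\Delta$.

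\begin{df}
Let $\K$ be a finite simplicial complex and $Y\subset\R^m$ a real algebraic variety. A map $|\K|\to Y$ is \emph{$\K$-regular} (resp.\ \emph{$\K$-analytic}) if its components are regular (resp.\ analytic) on each simplex. Convergence with all derivatives on each simplex defines the \emph{cellwise $\C^\infty$ topology}.
\end{df}

\begin{df}
An irreducible real algebraic variety $Y$ is \emph{retract rational} if the identity map of some nonempty Zariski open subset of $Y$ factors, by regular maps, through a Zariski open subset of some $\R^p$.
\end{df}

This is a birational condition. It holds for all rational varieties and says nothing about the singular locus $\Sing Y$.

Bilski and Kucharz \cite{BiK} introduced $\K$-regular maps. Their main theorem, combined with Banecki's theorem \cite{B2}, shows that if $Y$ is retract rational and \emph{nonsingular}, then every $\C^l$ map $|\K|\to Y$ is a $\C^l$ limit of $\K$-regular maps of class $\C^k$, for any finite $k\geq l$. The theorems on approximation by regular maps in \cite{B1,BaK,BoK} also need a nonsingular target. All these results rest on sprays that move a point of the target in every direction, and such sprays are not available at singular points.

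For singular targets, the basic results are due to Lempert \cite{Lem} and to Coste, Ruiz and Shiota \cite{CRS}: on compact sets, analytic maps into any algebraic set are limits of Nash maps. Our main result passes from Nash maps to regular maps, with no hypothesis on the singularities.

\begin{theorem}\label{main}
Let $Y$ be a retract rational real algebraic variety and $\K$ a finite simplicial complex. Let $f:|\K|\to Y$ be a $\K$-analytic map that sends no edge of $\K$ into $\Sing Y$. Then $f$ can be approximated in the cellwise $\C^\infty$ topology by $\K$-regular maps $|\K|\to Y$.
\end{theorem}

The map $f$ may meet the singular locus in any other way, for instance along a hypersurface. The condition on edges cannot be dropped (Example~\ref{ex-edge}). The theorem has the following two consequences.

\begin{corollary}\label{cor-k}
Let $Y\subset\R^m$ be retract rational, $\K$ a finite simplicial complex in $\R^n$, and $f:U\to Y$ an analytic map on an open neighborhood of $|\K|$, with $f^{-1}(\Sing Y)$ nowhere dense. Then, for every finite $k$, the map $f$ can be approximated on $|\K|$ in the $\C^k$ topology by $\K$-regular maps $|\K|\to Y$ that extend to $\R^m$-valued $\C^k$ maps near $|\K|$.
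\end{corollary}

Since $\C^l$ maps into a nonsingular variety are limits of analytic maps, this contains the theorem of \cite{BiK} for simplicial complexes.

\begin{corollary}\label{cor-poly}
Let $Y\subset\R^m$ be retract rational, $U\subset\R^n$ a contractible open set, and $f:U\to Y$ an analytic map with $f(U)\not\subset\Sing Y$. Then $f$ is a limit, in the compact-open $\C^\infty$ topology, of regular maps $\R^n\to Y$. If $Y$ is a cone, then $f$ is a limit of polynomial maps $\R^n\to Y$.
\end{corollary}

Theorem~\ref{main} reduces the approximation of continuous maps to an analytic problem. Little is known about that problem for singular targets; see Carbone and Fernando \cite{CF} for its Nash version. We will need the following necessary condition.

\begin{proposition}\label{homology}
Let $Y$ be a real algebraic variety. If every continuous map from a simplex to $Y$ is a uniform limit of analytic maps, then each connected component of $Y$ is a $\mathbb Z/2$-homology manifold.
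\end{proposition}

For surfaces we obtain a complete answer. A \emph{resolution} of a compact irreducible surface $Y$ is a birational regular map $\pi:\tilde Y\to Y$ with $\tilde Y$ compact and nonsingular. A \emph{tree of rational curves} in $\tilde Y$ is a union of curves biregularly isomorphic to $\PP^1(\R)$, crossing normally, whose dual graph is a tree.

\begin{theorem}\label{surfaces}
For a compact connected real algebraic variety $Y$ of dimension $2$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] For every finite simplicial complex $\K$, every continuous map $|\K|\to Y$ is a uniform limit of $\K$-regular maps.
\item[\rm(b)] Every continuous map from a simplex to $Y$ is a uniform limit of regular maps.
\item[\rm(c)] $Y$ is rational, is a topological manifold, and has a resolution each fiber of which is a point or a tree of rational curves.
\end{enumerate}
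\end{theorem}

By Comessatti's theorem (see \cite{Man}), an orientable compact nonsingular rational surface has genus at most $1$. One singular point removes this restriction.

\begin{corollary}
Every closed connected surface is homeomorphic to a real algebraic variety that has at most one singular point and satisfies {\rm(a)}.
\end{corollary}

\begin{proof}
Blow-ups of $\PP^2(\R)$ give the nonorientable surfaces. For genus $g$, blow up $2g$ points on a line in $\PP^2(\R)$. The strict transform of the line is a one-sided circle dual to the first Stiefel--Whitney class. Collapsing it to a point gives a rational real algebraic variety \cite[Proposition 3.5.6]{BCR}, which is an orientable topological surface of Euler characteristic $2-2g$. It satisfies (c).
\end{proof}

We do not classify the admissible singularities in dimension greater than $2$. Nor do we decide whether unirationality, which is necessary for approximation \cite[Observation 1.6]{BiK}, suffices for nonsingular targets.

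The proof of Theorem~\ref{main} develops two earlier ideas. The first is Banecki's local argument \cite[Proposition 2.2 and Lemma 2.4]{B2}, related to the presentation lemmas of Lindel, Ojanguren and Gabber: a rational map can be applied across its poles to a map that is known modulo the denominator. The second is the method of Akbulut and King \cite{AK}, also used in \cite{B3}, of displacing unwanted complex points by polynomial approximation on sets that are finite over a real base. The new step is a presentation lemma valid on a whole simplex, relative to its boundary, for an arbitrary nonreduced hypersurface (Proposition~\ref{core}).

Section~\ref{s2} contains examples. Section~\ref{s3} proves the presentation lemma, and Section~\ref{s4} deduces Theorem~\ref{main} and its corollaries. Proposition~\ref{homology} is proved in Section~\ref{s5} and Theorem~\ref{surfaces} in Section~\ref{s6}.

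\section{Singular retract rational varieties}\label{s2}

\begin{example}[Nilpotent matrices]
Let $f$ be an analytic family of real nilpotent $N\times N$ matrices on a contractible open set. Its Jordan type is constant on a dense open subset. Let $Y$ be the Zariski closure of the corresponding conjugacy class. It is a cone, and the class consists of nonsingular points. On a Zariski open part of the class a Jordan basis can be chosen regularly, so the identity factors through $\mathrm{GL}_N(\R)$ and $Y$ is retract rational. By Corollary~\ref{cor-poly}, $f$ is a limit of polynomial families of nilpotent matrices, however the Jordan type of $f$ degenerates.
\end{example}

\begin{example}[The condition on edges]\label{ex-edge}
The surface $Y\subset\R^3$ given by
$$(y^2-x^3+x)^2=xz^2$$
is rational, with parameters $y$ and $(y^2-x^3+x)/z$. Its part in $\{x<0\}$ is an arc of an elliptic curve. A nonconstant analytic map from a segment into this arc is not a uniform limit of regular maps into $Y$.
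\end{example}

\begin{example}[Spheres with one singular point]
Let $C\subset\PP^2(\R)$ be the Fermat curve of odd degree $e$. Its complement is a disc, so collapsing $C$ to a point gives a rational variety $Y_e$ homeomorphic to the $2$-sphere. Theorem~\ref{main} applies to every $Y_e$. However, $Y_e$ satisfies (a) only for $e=1$. Indeed, the proof of Theorem~\ref{surfaces} shows that (a) forces the condition on fibers for every resolution whose fibers have normal crossings.
\end{example}

\section{Approximation of functions with congruences}\label{s3}

Let $\Delta$ be a $d$-simplex and $x=(x_1,\dots,x_d)$ affine coordinates on its span. Write $\Reg(\Delta)$ for the ring of regular functions on $\Delta$. In this section \emph{small} and \emph{close} refer to the cellwise $\C^\infty$ topology.

\begin{df}
A ring $O$ of analytic functions on $\Delta$ is \emph{admissible} if
\begin{enumerate}
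\item[(i)] for some finitely generated $\R$-algebra $A\supset\R[x]$ of analytic functions, $O$ consists of the quotients $a/b$, where $a,b\in A$ and $b$ has no zero on $\Delta$;
\item[(ii)] for each $\xi\in\Delta$, the ideal of functions in $O$ vanishing at $\xi$ is generated by the $x_i-\xi_i$.
\end{enumerate}
In the situation of (i) we call $O$ the \emph{localization} of $A$.
\end{df}

For example, $\Reg(\Delta)$ is admissible. An admissible ring is a Noetherian domain. Taking sums of squares shows that its maximal ideals correspond to the points of $\Delta$. By (ii), its completion at $\xi$ is $\R[[x-\xi]]$. Faithful flatness of completion gives:
\begin{enumerate}
\item[$(*)$] \emph{An element of $O$ lies in an ideal $I$ if its Taylor series at every $\xi\in\Delta$ lies in $I\,\R[[x-\xi]]$.}
\end{enumerate}
Condition (ii) and Nakayama's lemma give:
\begin{enumerate}
\item[$(**)$] \emph{If $O/I$ is a finite $\Reg(\Delta)$-module, then $O=\Reg(\Delta)+I$.}
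\end{enumerate}

Let $\lambda_i$ denote barycentric coordinates. The ring $O|_\Gamma$ of restrictions to a face $\Gamma$ is admissible: if $b$ has no zero on $\Gamma$, then $a/b$ is the restriction of $ab/(b^2+\sum_{i\notin\Gamma}\lambda_i^2)$. If $\pi\in O^d$ maps $\Delta$ diffeomorphically onto itself, then $(*)$ shows that $\pi_*O:=\{h\circ\pi^{-1}:h\in O\}$ is admissible.

For a face $\Delta$ of a simplex $\Sigma$, put $w_\Delta=\prod_{i\in\Delta}\lambda_i$ and fix a simplicial retraction $p_\Delta:\Sigma\to\Delta$.

\begin{lemma}\label{extend}
Let $\K$ be a complex consisting of faces of $\Sigma$, and let $h$ be a $\K$-analytic function.
\begin{enumerate}
\item[\rm(a)] There are unique analytic functions $h_\Delta$ on the simplices $\Delta\in\K$ such that $h=\sum w_\Delta\cdot(h_\Delta\circ p_\Delta)$ on $|\K|$. Each $h_\Delta$ depends linearly and continuously on $h|_\Delta$.
\item[\rm(b)] Let $O$ be admissible on $\Sigma$. If $h|_\Delta\in O|_\Delta$ for all $\Delta\in\K$, then $h$ extends to an element of $O$, which can be chosen small if $h$ is small.
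\end{enumerate}
\end{lemma}

\begin{proof}
Treat the simplices in order of increasing dimension. If $h$ vanishes on those preceding $\Delta$, then $h|_\Delta=w_\Delta b$, with $b$ analytic and depending continuously on $h$. Since $w_\Delta$ vanishes on all simplices not containing $\Delta$, subtracting $w_\Delta\cdot(b\circ p_\Delta)$ proves (a).

In (b) we have $b\in O|_\Delta$ by $(*)$. Choose an extension $\tilde b\in O$ and write $\tilde b-b\circ p_\Delta=\sum_{i\notin\Delta}\lambda_ic_i$ with $c_i$ smooth. If $\tilde c_i$ are polynomials close to $c_i$, then $\tilde b-\sum\lambda_i\tilde c_i\in O$ extends $b$ and is close to $b\circ p_\Delta$. Use it in place of $b\circ p_\Delta$.
\end{proof}

The next lemma is a variant of \cite[Theorem 8]{AK}, with an ideal condition and with convergence on a full complex neighborhood.

\begin{lemma}\label{cutoff}
Let $S\subset\CC^N$ be compact and invariant under conjugation. Let $y:\CC^N\to\CC^r$ be a coordinate projection that is finite-to-one on $S$, with $y(S)\subset\R^r$. Let $L\subset\R^N$ be compact and let $J$ be an ideal of real polynomials. Let $T\subset S$ be a compact set disjoint from $L$ and from the complex zero set of $J$. Then there is a sequence of real polynomials
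$$v_n=1+\sum_j\gamma_jc_{jn},$$
with finitely many $\gamma_j\in J$ independent of $n$ and with real polynomials $c_{jn}$, such that
\begin{enumerate}
\item[\rm(1)] $c_{jn}\to0$ uniformly on a neighborhood of $L$ in $\CC^N$;
\item[\rm(2)] $\dist(v_n,[0,1])\to0$ uniformly on $S$;
\item[\rm(3)] $v_n\to0$ uniformly on a neighborhood of $T$ in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $n$ consider the Bernstein polynomial
$$B_n(t)=\sum_{i>n/2}\binom ni t^i(1-t)^{n-i}.$$
It maps $[0,1]$ into itself and satisfies $B_n(t)+B_n(1-t)=1$. For complex $t$,
$$|B_n(t)|\leq(|t|+|1-t|)^n,\qquad |B_n(t)|\leq(4|t|\,|1-t|)^{n/2}\ \text{ if }|t|\leq|1-t|.$$
Thus $|B_n(t)|\leq(2/3)^n$ and, by the maximum principle, $|B_n(t)/t|\leq10\,(2/3)^n$ for $|t|\leq1/10$.

Fix $\zeta\in T$. Choose $e\in J\otimes\CC$ equal to $1$ at $\zeta$ and to $0$ at the other points of $S$ over $y(\zeta)$. Compact subsets of $\R^N$ are polynomially convex, so some polynomial equals $1$ at $\zeta$ and has modulus less than $1$ on $L$. Multiplying $e$ by a power of it, we get $|e|<1/10$ on $L$.

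Over some neighborhood $U$ of $y(\zeta)$, each point of $S$ satisfies $|e|\leq1/10$ or $|1-e|\leq1/10$. Put $C=\max_S(|e|+|1-e|)$. Choose a real polynomial $\psi$ in $y$ with $\psi(\zeta)=1$, with $0\leq\psi\leq1$ on $S\cup L$, and with $\psi\leq(4C)^{-2}$ on $S\setminus y^{-1}(U)$. Set
$$p_n=B_n(e)B_n(\psi).$$
On $S\setminus y^{-1}(U)$ we have $|p_n|\leq2^{-n}$. On the rest of $S$, the distance from $p_n$ to $[0,1]$ is at most $(2/3)^n$. Also $p_n\to1$ uniformly near $\zeta$ in $S$. On a complex neighborhood of $L$ we have $|e|\leq1/10$ and $|\psi|+|1-\psi|\leq5/4$, so the polynomial $p_n/e$ is bounded there by $10\,(5/6)^n$.

Cover $T$ by finitely many of the neighborhoods on which $p_n\to1$. Let $v_n$ be the product of the corresponding polynomials $(1-p_n)(1-\bar p_n)$, where the bar conjugates coefficients. Then (2) and (3) hold. Expanding the product gives (1), with the real and imaginary parts of the polynomials $e$ as the $\gamma_j$.
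\end{proof}

We can now prove the presentation lemma. It makes the hypersurface $q=0$, and all functions of $O$ on it, algebraic in new coordinates.

\begin{proposition}\label{core}
Let $O$ be admissible on a $d$-simplex $\Delta$, $d\geq1$. Let $0\neq q\in O$ and $w=w_\Delta$, and assume that $O=\Reg(\Delta)+(q,w)O$. Then there are diffeomorphisms $\pi\in O^d$ of $\Delta$, arbitrarily close to the identity and equal to it on $\partial\Delta$, such that
$$O=\pi^*\Reg(\Delta)+qO.$$
\end{proposition}

\begin{proof}
\emph{Step 1: a finite model.} Let $A$ be as in (i). By (ii), $\R[x]\to A$ is quasi-finite at each $\xi\in\Delta$. Zariski's main theorem \cite[Tag 00Q9]{St} gives an element $g$ of the integral closure $A'$ of $\R[x]$ in $A$ with $g(\xi)\neq0$ and $A'[1/g]=A[1/g]$. A finite sum $G$ of high even powers of such elements has no zero on $\Delta$ and multiplies the generators of $A$ into $A'$. Hence $O$ is the localization of an algebra $B=\R[x,b_1,\dots,b_l]$ that is finite over $\R[x]$.

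Let $X$ be the set of complex points of $B$. The map $x:X\to\CC^d$ is proper. Evaluation of holomorphic extensions defines a section $s:\Omega\to X$ over a complex neighborhood $\Omega$ of $\Delta$. By (ii), $x$ is locally injective along $s(\Delta)$, so we may assume that $s(\Omega)$ is open in $X$.

Put $I=B\cap qO$ and $J=B\cap(q,w)O$, with zero sets $V(I),V(J)\subset X$. We claim that a point $\zeta\in V(J)$ with $\xi=x(\zeta)\in\Delta$ equals $s(\xi)$. Let $b\in B$ vanish at $s(\xi)$. By (ii) and the hypothesis, there are polynomials $p_i$, with $p_0$ nowhere zero on $\Delta$, such that $p_0b-\sum(x_i-\xi_i)p_i\in J$. Hence $b(\zeta)=0$, which proves the claim. Thus the closed set $x(V(J)\setminus s(\Omega))$ misses $\Delta$.

Since $I\neq0$ and $B$ is a domain integral over $\R[x]$, there is a nonzero $h\in I\cap\R[x]$. Choose $o\in\R^d\setminus\Delta$ with $h(o)\neq0$, so near $\Delta$ that the convex hull $\Delta^+$ of $\Delta\cup\{o\}$ lies in $\Omega$ and misses $x(V(J)\setminus s(\Omega))$. Then
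$$T=\{\zeta\in V(I)\setminus s(\Omega):x(\zeta)\in\Delta^+\}$$
is compact and disjoint from $V(J)$. It is the set of points to be displaced.

\emph{Step 2: projection from $o$.} Change affine coordinates so that $o=0$ and $x_d>0$ on $\Delta$. Put
$$y=(x_1/x_d,\dots,x_{d-1}/x_d),\qquad t=1/x_d,\qquad B'=\R[y,t,t^Mb_1,\dots,t^Mb_l].$$
For large $M$ the algebra $B'$ is finite over $\R[y,t]$. We have $B'[1/t]=B[1/x_d]$, so $O$ is also the localization of $B'$. We identify the complex points of $B'$ with $t\neq0$ and the points of $X$ with $x_d\neq0$. There the ideals $I'=B'\cap qO$ and $J'=B'\cap(q,w)O$ have the same zeros as $I$ and $J$.

The element $t^{\deg h}h(y/t,1/t)$ of $I'$ is a polynomial in $t$ with leading coefficient $h(0)\neq0$. Hence $B'/I'$ is finite over $\R[y]$. Therefore
$$S=\{\zeta\in V(I'):y(\zeta)\in y(\Delta)\}$$
is compact and has finite fibers over $y(\Delta)$. It contains $T$, because $x\neq0$ on $V(I)$. Let $c$ bound $|t|$ on $S$ and on $\Delta$, and put
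$$L=s(\{\xi\in\Delta^+:\xi_d\geq1/c\}).$$

Apply Lemma~\ref{cutoff} to $S,L,T$ and $J'$, using the generators of $B'$ as coordinates. We get $v_n=1+\sum\gamma_jc_{jn}\in B'$. Write $\gamma_j=q\alpha_j+w\beta_j$ in $O$, and set
$$\tilde v_n=1+w\sum\beta_jc_{jn},\qquad \pi_n=x/\tilde v_n.$$
Then $\tilde v_n\equiv v_n$ modulo $qO$. The maps $\pi_n$ fix $\partial\Delta$ pointwise and tend to the identity uniformly on a complex neighborhood of $\Delta$. For large $n$ they lie in $O^d$, are injective on a fixed complex neighborhood of $\Delta$, and map $\Delta$ diffeomorphically onto itself.

\emph{Step 3: no other points lie over $\Delta$.} Let $\Delta'=(y,t)(\Delta)$. We claim that for large $n$,
$$\zeta\in V(I'),\quad (y,tv_n)(\zeta)\in\Delta'\quad\Longrightarrow\quad\zeta\in s(\Delta).$$
Otherwise there are counterexamples $\zeta_n$ for infinitely many $n$, and they lie in $S$. By (2), we may assume that $\zeta_n\to\zeta\in S$ and $v_n(\zeta_n)\to\kappa\in[0,1]$. Then $(y,\kappa t)(\zeta)\in\Delta'$. So $\kappa>0$, $t(\zeta)\neq0$, and $x(\zeta)\in\kappa\Delta\subset\Delta^+$. By (3), $\zeta\notin T$. Hence $\zeta\in s(\Omega)$, and so $\zeta\in L$. Now (1) gives $\kappa=1$, that is, $x(\zeta)\in\Delta$.

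Thus $\zeta_n=s(\xi_n)$ for large $n$, with $\xi_n$ tending to a point of $\Delta$ and $q(\xi_n)=0$. It follows that $\tilde v_n(\xi_n)=v_n(\xi_n)$ and $\pi_n(\xi_n)\in\Delta$. Injectivity of $\pi_n$ gives $\xi_n\in\Delta$, a contradiction.

\emph{Step 4: conclusion.} Fix a large $n$. The algebra $B'/I'$ is finite over the polynomial ring $\R[y,\tau]$, where $\tau$ acts as $tv_n$. Let $D$ be obtained from it by inverting the polynomials in $y,\tau$ with no zero on $\Delta'$. Then $D$ is finite over $\Reg(\Delta')$, so its maximal ideals lie over points of $\Delta'$. By Step 3 they are given by points of $s(\Delta)$. Every element of $B'$ without zeros on $\Delta$ is therefore invertible in $D$, and the natural map $D\to O/qO$ is surjective.

Since $(y,t)\circ\pi_n\equiv(y,tv_n)$ modulo $qO$, this shows that $O/qO$ is finite over $\pi_n^*\Reg(\Delta)$. Apply $(**)$ to $(\pi_n)_*O$.
\end{proof}

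An \emph{admissible system} on a complex $\K$ is a family of admissible rings $O_\Delta$, $\Delta\in\K$, such that $O_\Delta|_\Gamma=O_\Gamma$ for each face $\Gamma$ of $\Delta$. A function on $|\K|$ \emph{belongs to the system} if its restriction to each $\Delta$ lies in $O_\Delta$. The goal of this section is the following statement.

\begin{proposition}\label{congruence}
Let $q$ and the components of $f:|\K|\to\R^m$ belong to an admissible system, and assume that $q$ vanishes identically on no edge. Then there are a $\K$-analytic map $\theta:|\K|\to|\K|$ arbitrarily close to the identity, mapping each simplex diffeomorphically onto itself, and an arbitrarily small $\K$-analytic map $a:|\K|\to\R^m$, such that
$$f\circ\theta+(q\circ\theta)\,a\quad\text{is $\K$-regular.}$$
\end{proposition}

\begin{proof}
We first construct $\pi:|\K|\to|\K|$, arbitrarily close to the identity, such that each $\pi|_\Delta$ is a diffeomorphism of $\Delta$ with components in $O_\Delta$ and
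$$O_\Delta=\pi^*\Reg(\Delta)+qO_\Delta.$$
We use induction on the dimension of $\K$, dimension $0$ being trivial. Suppose that $\pi$ is given on $\partial\Delta$ and is sufficiently close to the identity. By Lemma~\ref{extend}(b) it extends to a map $\pi_0$ with components in $O_\Delta$ that is close to the identity. This is a diffeomorphism of $\Delta$. Put $O=(\pi_0)_*O_\Delta$ and $q'=q\circ\pi_0^{-1}$.

For a facet $\Gamma=\{\lambda_i=0\}$, property $(*)$ gives $O/(q',\lambda_i)=O|_\Gamma/(q')$. By the induction hypothesis this is a cyclic $\Reg(\Delta)$-module. The partial products of $w_\Delta$ filter $O/(q',w_\Delta)$ by quotients of these modules, so $O/(q',w_\Delta)$ is finite over $\Reg(\Delta)$. By $(**)$, Proposition~\ref{core} applies and gives a map $\pi_1$. Take $\pi|_\Delta=\pi_1\circ\pi_0$.

Put $\theta=\pi^{-1}$ and transport $f$, $q$ and the system by $\pi$. We may now assume that $O_\Delta=\Reg(\Delta)+qO_\Delta$ for all $\Delta$. We construct $a$, with components in the system, by another induction. Put $a=0$ at the vertices and work with one component of $f$.

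Extend $a|_{\partial\Delta}$ to a small $a_0\in O_\Delta$. The function $f+qa_0$ is regular on the facets. By Lemma~\ref{extend}(b) and $(*)$ it equals $r+w_\Delta b$, with $r\in\Reg(\Delta)$ and $b\in O_\Delta$. Write $b=r'+qc$ with $r'$ regular and $c\in O_\Delta$. Then $f+q(a_0-w_\Delta c)$ is regular. It remains to make the correction small.

Let $\mathfrak b=\Reg(\Delta)\cap qO_\Delta$, with generators $q\gamma_1,\dots,q\gamma_k$. Completing the isomorphism $\Reg(\Delta)/\mathfrak b\cong O_\Delta/(q)$ at each point and using $(*)$, we get $\mathfrak bO_\Delta=qO_\Delta$. So the $\gamma_i$ generate the unit ideal, and $c=\sum c_i\gamma_i$ with $c_i\in O_\Delta$. For polynomials $p_i$ close to $c_i$, the function
$$a|_\Delta=a_0-w_\Delta\sum(c_i-p_i)\gamma_i$$
has the required properties.
\end{proof}

\section{Maps into retract rational varieties}\label{s4}

We use the approximation theorem of Coste, Ruiz and Shiota in the following form.

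\begin{theorem}[\cite{CRS}]\label{crs}
Let $M$ be a compact Nash manifold and $\Phi:M\times\R^p\to\R^r$ a Nash map. Every analytic solution $u:M\to\R^p$ of $\Phi(x,u(x))=0$ is a $\C^\infty$ limit of Nash solutions.
\end{theorem}

The same holds for solutions defined near a simplex $\Sigma$, with approximation on $\Sigma$. Indeed, let $U$ be a convex open neighborhood of $\Sigma$ on which the solution is defined. Some smooth map from a sphere to $U$ sends an open set diffeomorphically onto a neighborhood of $\Sigma$. A close polynomial approximation $\beta$ has a Nash section near $\Sigma$. Pull back by $\beta$, apply Theorem~\ref{crs}, and compose with the section.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The retraction.} Let $Y\subset\R^m$, and let $V\to W\to V$ be a factorization of the identity as in the definition of retract rationality. Extend the first map rationally to $\R^m$ and compose with the second. We obtain a rational map
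$$\rho(z)=z+R(z)/Q(z),$$
where $R$ is a polynomial map vanishing on $Y$, the polynomial $Q$ does not vanish identically on $Y$, and $\rho(z)\in Y$ whenever $Q(z)\neq0$.

\emph{General position.} On each edge choose a point whose image is not in $\Sing Y$. The polynomial vector fields on $\R^m$ that preserve the ideal of $Y$ span its tangent space at every nonsingular point. Their local flows are analytic and preserve $Y$. Composing $f$ with finitely many such flows for small times, we may assume that $Q\circ f$ vanishes identically on no edge. This condition is open.

\emph{Reduction to Nash maps.} Realize $\K$ as a complex of faces of a simplex $\Sigma$. Let $P$ be a polynomial map with zero set $Y$. By Lemma~\ref{extend}(a), $f$ extends to an analytic map $F:\Sigma\to\R^m$. The same lemma, applied to the complex of all faces of $\Sigma$, gives
$$P\circ F=\sum_{\Delta\notin\K}w_\Delta H_\Delta$$
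with $H_\Delta$ analytic on $\Sigma$. This is a polynomial system in the unknowns $F$ and $H_\Delta$, and any solution satisfies $F(|\K|)\subset Y$. So we may assume that $F$ is Nash near $\Sigma$.

By the Artin--Mazur theorem \cite[Theorem 8.4.4]{BCR}, a neighborhood of $\Sigma$ is Nash diffeomorphic to an open subset of a nonsingular algebraic set on which $F$ and the affine coordinates of $\Sigma$ are polynomial. The localization of the resulting algebra of functions on $\Sigma$ is admissible. Its restrictions form an admissible system containing the components of $f$.

\emph{Applying the retraction.} Use Proposition~\ref{congruence} with $(Q\circ f)^2$ as $q$, and replace $f$ by $f\circ\theta$. We get an arbitrarily small $\K$-analytic map $a$ such that
$$\sigma=f+Q(f)^2a$$
is $\K$-regular. By Taylor's formula there are polynomial maps $b(z,a)$ and $c(z,a)$, vanishing for $a=0$, such that
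$$Q(z+Q(z)^2a)=Q(z)\bigl(1+Q(z)b(z,a)\bigr),\qquad R(z+Q(z)^2a)=R(z)+Q(z)^2c(z,a).$$
Define
$$g=\sigma+\frac{Q(f)\,c(f,a)}{1+Q(f)\,b(f,a)}.$$
This map is $\K$-analytic and close to $f$. Where $Q(f)=0$ it equals $f$. Where $Q(f)\neq0$ it equals $\rho\circ\sigma$, since $R(f)=0$. Hence $g$ takes values in $Y$.

On a simplex $\Delta$ of positive dimension, $Q(\sigma)$ is a nonzero regular function and $R(\sigma)=Q(\sigma)(g-\sigma)$. Property $(*)$ for $\Reg(\Delta)$ shows that $g-\sigma$ is regular. So $g$ is $\K$-regular.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-k}]
For each vertex $v$ of $\K$ there is a $\K$-regular function $s_v$ of class $\C^k$ that is uniformly as close as we wish to $\sqrt{\lambda_v}$ and vanishes on the simplices not containing $v$. This is the scalar case of the construction in \cite{BiK}. Namely, \cite[Lemma 3.10]{BiK} takes regular functions near the facets of a simplex, close to a given continuous function and with matching jets of high order. It produces a regular function near the simplex, still close, with the same jets of a prescribed order along the facets. Apply it skeleton by skeleton, choosing the zero function on simplices not containing $v$. Functions whose jets match to sufficiently high order glue to a $\C^k$ function \cite[Proposition 3.8]{BiK}. Put $\mu_v=s_v^2/\sum_{v'}s_{v'}^2$.

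Choose a small $n$-simplex $[u_0,\dots,u_n]$ containing $0$ in its interior, such that $f(v+u_j)\notin\Sing Y$ for all $v,j$. If the $\mu_v$ are close enough to the $\lambda_v$, then $x-\sum\mu_v(x)v$ lies in this simplex for all $x\in|\K|$. Let $\nu_j(x)$ be its barycentric coordinates.

Let $\LL$ be the complex with vertices $(v,j)$, in which a set of vertices spans a simplex when their first entries span a simplex of $\K$. Let $\alpha:|\LL|\to U$ be affine on simplices, with $\alpha(v,j)=v+u_j$. The map $\mu=(\mu_v\nu_j):|\K|\to|\LL|$ is $\K$-regular and of class $\C^k$. It sends simplices into simplices, and $\alpha\circ\mu$ is the identity.

By Theorem~\ref{main}, $f\circ\alpha$ is approximated by an $\LL$-regular map $G$. By Lemma~\ref{extend}(a), $G-f\circ\alpha$ has a $\C^\infty$-small analytic extension $E$ to the simplex spanned by all vertices of $\LL$. The map $f+E\circ\mu$ is $\C^k$ near $|\K|$, is $\C^k$-close to $f$ on $|\K|$, and restricts to the $\K$-regular map $G\circ\mu$.
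\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-poly}]
Let $C\subset U$ be compact, and let $\Delta$ be an $n$-simplex containing $C$ in its interior. As $U$ is contractible, some smooth map $\Delta\to U$ is the identity near $C$. Approximate it by a polynomial map $\beta$ sending no vertex into $f^{-1}(\Sing Y)$, and apply Theorem~\ref{main} to $f\circ\beta$. Then compose with a regular map $\R^n\to\Delta$ close to the identity on $C$. Such a map exists by the Weierstrass theorem on the $n$-sphere.

This gives a regular approximation $\R^n\to Y$. Write it as $F/D$, with $F$ and $D$ polynomial and $D$ nowhere zero. If $Y$ is a cone and $p$ is a polynomial approximating $1/D$, then $pF$ is a polynomial approximation with values in $Y$.
\end{proof}

\section{A topological obstruction}\label{s5}

Write $\FF=\mathbb Z/2$. We use resolution and principalization \cite{BM} and the standard theory of constructible sheaves \cite{KS}.

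\begin{proof}[Proof of Proposition~\ref{homology}]
Fix $y_0\in Y\subset\R^m$. Let $Y_1$ be an irreducible component of the Zariski closure $Y_0$ of the germ $(Y,y_0)$, and let $n=\dim Y_1$. Let $\pi:\tilde Y\to Y_1$ be a resolution obtained by blowing up an ideal. Let $Y_2\subsetneq Y_1$ be an algebraic set containing the zeros of this ideal and the intersections with the other components of $Y_0$. Put $F=R\pi_*\FF$, regarded as a complex on $Y_0$. Choose compact semialgebraic neighborhoods $N\subset N_1\subset Y_0$ of $y_0$ in $Y$, with $N$ contractible and contained in the interior of $N_1$. We first show that the unit $\FF\to F$ has a left inverse over $N$.

Let $W$ be an $m$-simplex containing $N$ in its interior $W^\circ$. Let $g:W\to Y$ be an analytic map close to a retraction $W\to N$. The interior of $N$ meets $Y_1\setminus Y_2$, so $g$ maps a nonempty open set into $Y_1\setminus Y_2$. Hence $g(W)\subset Y_1$, and $g^{-1}(Y_2)$ is nowhere dense. Principalizing the pulled-back ideal gives a proper map of manifolds $\sigma:\tilde W\to W^\circ$, of degree one modulo $2$, such that $g\circ\sigma$ lifts to $\tilde Y$. The lift and the trace of $\sigma$ give morphisms
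$$g^*F\longrightarrow R\sigma_*\FF\longrightarrow\FF$$
whose composite is a left inverse of the unit. So the unit $\FF_N\to h^*F$ has a left inverse, where $h=g|_N$.

Triangulate $N_1$ so that $N$ is a subcomplex and the cohomology sheaves of $F$ are constant on open simplices. For small $\varepsilon>0$, let $c:N\to N$ replace the barycentric coordinates $\lambda_i$ by the normalized numbers $\max(\lambda_i-\varepsilon,0)$. Its fibers are contractible: decrease to $0$ the coordinates that are at most $\varepsilon$. Hence $Rc_*\FF=\FF$.

Take $g$ so close to the retraction that $h$ changes barycentric coordinates by less than $\varepsilon$. Then for $0<t\leq1$ the point $H(y,t)=(1-t)c(y)+th(y)$ lies in the open simplex containing $h(y)$. By proper base change, the direct image of $H^*F$ under $N\times[0,1]\to N$ is $c^*F$. Restriction to $t=1$ gives a morphism $c^*F\to h^*F$ compatible with units. Compose it with $h^*F\to\FF_N$. By adjunction we obtain the desired left inverse $F|_N\to Rc_*\FF=\FF_N$.

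Let $V\subset N$ be a connected open semialgebraic neighborhood of $y_0$. Then $\FF_V$ is an indecomposable summand of $F|_V$. The Verdier dual of $F$ is $F[n]$, so $\omega_V[-n]$ is also an indecomposable summand of $F|_V$, where $\omega_V$ is the dualizing complex. Both summands have a nonzero stalk at a point of $V\cap(Y_1\setminus Y_2)$, where the stalk of $F$ is one-dimensional. The Krull--Schmidt theorem holds for bounded semialgebraically constructible complexes on $V$, since their morphism spaces are finite-dimensional and idempotents split. Therefore $\omega_V\cong\FF_V[n]$, which means that $V$ is an $\FF$-homology manifold.
\end{proof}

\section{Real algebraic surfaces}\label{s6}

The implication (a)$\Rightarrow$(b) of Theorem~\ref{surfaces} is trivial. Homology is taken with coefficients in $\mathbb Z/2$.

\begin{proof}[Proof of Theorem~\ref{surfaces}, {\rm(b)$\Rightarrow$(c)}]
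By Proposition~\ref{homology}, $Y$ is a triangulable homology manifold of dimension $2$, hence a closed topological surface. A two-dimensional irreducible component carries a nonzero $2$-cycle \cite[Section 11.3]{BCR}, so it is all of $Y$. Choose any resolution $\pi:\tilde Y\to Y$ in which the contracted curves are nonsingular and cross normally.

Let $V\subset Y$ be open and connected. Each component of $\pi^{-1}(V)$ maps properly to $V$ and meets the set where $\pi$ is bijective, so it has degree one. Hence there is exactly one component. It follows that $\tilde Y$ and the fibers of $\pi$ are connected. Thus $\pi$ is a homeomorphism outside finitely many fibers $F_1,\dots,F_k$, each a connected union of circles. The complement of these fibers is connected, so no nonzero cycle in their union bounds. That is,
$$\bigoplus H_1(F_i)\longrightarrow H_1(\tilde Y)\quad\text{is injective.}$$

Let $y\in Y$. Approximate an embedding of a triangle $\Delta$ onto a neighborhood of $y$ by a regular map $g$. Then $g$ has degree one over a neighborhood $V$ of $y$ that misses $g(\partial\Delta)$. In particular $g$ is dominant. So $\tilde Y$ is geometrically rational by Castelnuovo's theorem. Being connected, it is rational by Comessatti's theorem (see \cite{Man}).

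Now take $y=\pi(F_i)$. After blowing up finitely many points of the interior of $\Delta$, we obtain a regular lift $\tilde g:\tilde\Delta\to\tilde Y$. It is proper of degree one over $\pi^{-1}(V)$, so $\tilde g_*H_1(\tilde\Delta)$ contains $H_1(F_i)$. The group $H_1(\tilde\Delta)$ is generated by the exceptional curves. They are rational, and $\tilde g$ maps them into fibers of $\pi$. By L\"uroth's theorem and the injectivity above, $H_1(F_i)$ is generated by the rational components of $F_i$. But $\dim H_1(F_i)$ is the number of circles in $F_i$ plus the first Betti number of their dual graph. Hence $F_i$ is a tree of rational curves.
\end{proof}

For the converse we construct an analytic map, close to a homeomorphism, from an analytic surface onto $Y$. This takes three lemmas. The first is due to Kobayashi and Kuo \cite{KK}; we include a proof.

\begin{lemma}\label{tree}
Let $F$ be a union of smooth circles in a surface, crossing normally, whose dual graph is a tree. Assume that a regular neighborhood of $F$ has connected boundary. After finitely many blow-ups at points over $F$, the germ of the surface along $F$ is diffeomorphic to a germ $(T,E)$, where $T\to\R^2$ is a composite of point blow-ups over $0$ and $E$ is the fiber over $0$.
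\end{lemma}

\begin{proof}
We may blow up a point of $F$, or smoothly blow down a one-sided circle of valence at most $2$. These operations preserve the hypotheses, and the conclusion for the new pair implies it for the old one. We reduce the number of circles until $F$ is a point.

A one-sided leaf can be blown down. Let $C$ be adjacent to a two-sided leaf. Blowing up their common point and blowing down the old leaf reproduces the graph and changes the sidedness of $C$. So $C$ can be removed if its valence is at most $2$. If neither reduction applies, then $F$ is a single two-sided circle, or two two-sided leaves meet the same circle (look at the end of a longest path). In both cases the intersection form of the regular neighborhood is degenerate. This is impossible, since its boundary is connected.
\end{proof}

\begin{lemma}\label{flatten}
Let $\psi$ be a rational map from $\R^2$ to $\R^k$, regular on a punctured neighborhood of $0$ and continuous at $0$. Then there is a germ $h(x,y)=(x\alpha,y\beta)$, with $\alpha,\beta$ analytic at $0$ and positive off $0$, such that $\psi\circ h$ is analytic at $0$.
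\end{lemma}

Such a germ has an isolated zero and local degree $1$.

\begin{proof}
We use induction on the number of point blow-ups needed to make $\psi$ regular. If it is zero, take the identity. Otherwise let $B$ be the blow-up of $0$ and $E$ the exceptional circle. Let $\A$ be the ring of meromorphic germs at $0\in\R^2$ that are analytic on $B$ along $E$. Choose pairwise nonproportional linear forms $\ell_1,\dots,\ell_r$, including $x$ and $y$, whose kernels $p_1,\dots,p_r\in E$ include all points of $E$ where $\psi$ is not regular. For a map $H$ with values in $\R^2$, call the functions $(\ell_j\circ H)/\ell_j$ its \emph{ratios}.

\emph{Local models.} For each $i$ let $m_i$ be one of the forms other than $\ell_i$. Then $(m_i,s_i)$, with $s_i=\ell_i/m_i$, are coordinates on $B$ at $p_i$. By induction there is a germ $h_i=(m_i\alpha_i,s_i\beta_i)$ at $p_i$ making $\psi$ analytic. Regarded as a map to $\R^2$, it has ratios $\alpha_i\beta_i$ for $\ell_i$, and
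$$\alpha_i\,\frac{a+bs_i\beta_i}{a+bs_i}\qquad\text{for }\ell_j=am_i+b\ell_i,\ a\neq0.$$
These are analytic at $p_i$ and positive off $p_i$.

Write $\psi$ near $p_i$ with a polynomial denominator $C_i$ having no zero on a punctured neighborhood of $p_i$. The germ $\varepsilon_i=(m_i^2+s_i^2)(C_i\circ h_i)$ has an isolated zero. So $\alpha_i\varepsilon_i$ is a unit times a Weierstrass polynomial in $s_i$ of even degree $2k_i$. Let $\delta_i$ be this polynomial divided by $(1+s_i^2)^{k_i}$. Then $\delta_i\in\A$, and $\delta_i$ is positive near $E$ except at $p_i$. By Weierstrass division, every analytic germ at $p_i$ is congruent modulo $\delta_i$ to an element of $\A$.

\emph{Gluing along $E$.} Put $u_i=\prod_{j\neq i}\bigl(\delta_j\ell_j^2/(x^2+y^2)\bigr)\in\A$, a unit at $p_i$. Choose $a_i,b_i\in\A$ with $u_ia_i\equiv\alpha_i$ and $u_ib_i\equiv\alpha_i\beta_i$ modulo $\delta_i$ at $p_i$. Define $H_i$ by
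$$m_i\circ H_i=m_iu_ia_i,\qquad \ell_i\circ H_i=\ell_iu_ib_i,$$
and set
$$H=\sum_iH_i+M\,\delta_1\cdots\delta_r\cdot(x,y).$$
The ratios of $H$ lie in $\A$, and at $p_i$ they are congruent modulo $\delta_i$ to those of $h_i$. The last term adds $M\delta_1\cdots\delta_r$ to each ratio. So for a large constant $M$ all ratios are positive near $E$, except possibly at the $p_i$.

At a point of $E$ other than the $p_i$, the map $H$ lifts analytically to $B$, and the lift takes that point to a point of $E$ other than the $p_i$. At $p_i$, the ratios for $m_i$ and $\ell_i$ have the form $\alpha_i(1+\varepsilon_ig_1)$ and $\alpha_i(\beta_i+\varepsilon_ig_2)$, with $g_1,g_2$ analytic. So the lift is analytic there too, and is congruent to $h_i$ modulo $\varepsilon_i$. Replacing $h_i$ by this lift multiplies $C_i\circ h_i$ by a unit and changes the numerator of $\psi\circ h_i$ by a multiple of $C_i\circ h_i$. Hence the components of $\psi\circ H$ lie in $\A$. They are constant on $E$.

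\emph{Descent to $\R^2$.} Write an element $\chi\in\A$ as $P/Q$ with coprime analytic germs. The initial form $Q_e$ of $Q$ is definite, since otherwise $\chi$ would have a pole at a point of $E$. Also $P$ has order at least $e$. Let $a$ be a positive definite form of positive degree divisible by $Q_e$, and put $\kappa(u)=a(u)u$. Then
$$Q\circ\kappa=a^eQ_e\cdot(\text{unit}),\qquad P\circ\kappa=a^e(P_e+aP'),$$
where $P_e$ is the part of $P$ of degree $e$ and $P'$ is analytic. So $a\cdot(\chi\circ\kappa)$ is analytic, and $\chi\circ\kappa$ is analytic if $\chi$ is constant on $E$. Choose one $a$ that works for the ratios of $H$ and the components of $\psi\circ H$. Then $h=H\circ\kappa$ is as required.
\end{proof}

Let $Y_0\subset\R^m$ be a compact irreducible algebraic set that is nonsingular outside a finite set $Z\subset Y_0$. Let $P=(P_1,\dots,P_r)$ generate its ideal. Choose a semialgebraic tubular neighborhood $W$ of $Y_0\setminus Z$ on which the nearest point map $\nu:W\to Y_0\setminus Z$ is analytic. The next lemma is a form of Tougeron's implicit function theorem \cite{Tou}.

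\begin{lemma}\label{nearest}
There are a polynomial $Q$ with zero set $Z$ and an analytic map $\Psi$ on a neighborhood $\mathcal N$ of $Z\times\{0\}$ in $\R^m\times\R^r$ with the following property. If $z\notin Z$ and $(z,P(z)/Q(z))\in\mathcal N$, then $z\in W$ and $\nu(z)=\Psi(z,P(z)/Q(z))$.
\end{lemma}

\begin{proof}
On $Y_0\setminus Z$ the Jacobian $dP$ has constant rank. So the orthogonal projection onto the normal space can be written as $G\,dP/Q_0$, with $G$ a polynomial matrix and $Q_0$ a polynomial without zeros on $Y_0\setminus Z$. If $\chi$ is a polynomial with zero set $Z$, replace $G,Q_0$ by $GQ_0\chi^2$ and $Q_0^2\chi^2+|P|^2$. Then $Q_0$ has zero set $Z$.

The point $u=\nu(z)$ solves
$$G(u)P(u)+\bigl(Q_0(u)\,\mathrm{Id}-G(u)\,dP(u)\bigr)(u-z)=0.$$
Substitute $u=z+Q_0(z)\xi$ and $P(z)=Q_0(z)^2p$, and divide by $Q_0(z)^2$. The equation becomes
$$G(z)p+\xi+Q_0(z)\bigl(dG(z)\xi\bigr)p+\Lambda(z,\xi)=0,$$
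where $\Lambda$ is polynomial, of order at least $2$ in $\xi$. For $(z,p)$ near $Z\times\{0\}$ it has a unique small solution $\xi=\Xi(z,p)$, which is analytic.

By the \L ojasiewicz inequalities, there is $N\geq2$ such that, for $z\notin Z$ near $Z$, the bound $|P(z)|\leq Q_0(z)^N$ implies $z\in W$ and $|\nu(z)-z|\leq Q_0(z)^2$. Take $Q=Q_0^N$ and $\Psi(z,p)=z+Q_0(z)\,\Xi(z,Q_0(z)^{N-2}p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfaces}, {\rm(c)$\Rightarrow$(a)}]
Let $\pi:\tilde Y\to Y$ be as in (c), with $\tilde Y$ embedded in the unit sphere of some $\R^k$. Let $\chi$ be a polynomial vanishing exactly at the points of $Y$ whose fibers are curves. The image $Y_0$ of
$$\pi_0(z)=\bigl(\pi(z),\,\chi(\pi(z))\,z\bigr)$$
is an algebraic set. Indeed, it consists of the pairs $(u,v)$ with $|v|^2=\chi(u)^2$ such that either $\chi(u)=0$, or $v/\chi(u)$ lies in $\tilde Y$ over $u$. The map $\pi_0$ collapses the trees to a finite set $Z$ and is biregular elsewhere. The projection $Y_0\to Y$ is a homeomorphism. Let $P,Q,W,\nu$ be as above, and extend $\nu$ by the identity on $Z$.

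\emph{Step 1: local parametrizations.} For each $y\in Z$ we construct an analytic germ $\sigma_y:(\R^2,0)\to(\R^m,y)$ such that $\sigma_y^{-1}(y)=\{0\}$, the quotient $P(\sigma_y)/Q(\sigma_y)$ is analytic and vanishes at $0$, and $\nu\circ\sigma_y$ has local degree $\pm1$.

Let $F=\pi_0^{-1}(y)$. Since $Y_0$ is a topological surface, Lemma~\ref{tree} applies to $F$. After blowing up $\tilde Y$ we get a smooth diffeomorphism of germs $\varphi:(T,E)\to(\tilde Y,F)$. Let $\beta:T\to\R^2$ be the blow-down, and embed the new $\tilde Y$ in a Euclidean space.

All components of $E$ and $F$ are projective lines. Regular self-maps of $\PP^1(\R)$ are dense in the smooth ones, with interpolation at finitely many points. So after a small isotopy we may assume that $\varphi|_E$ is regular. The difference between $\varphi$ and a regular extension of $\varphi|_E$ to $T$, with values in the ambient space, is a smooth combination of generators of the ideal of $E$. Approximate its coefficients by polynomials. We get a regular map $\theta_0$ from $T$ to the ambient space that equals $\varphi$ on $E$ and is $\C^1$-close to $\varphi$ near $E$.

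Let $\tilde P$ generate the ideal of $\tilde Y$. Choose a regular matrix $\tilde G$ such that $\tilde G\,d\tilde P$ is the normal projection along $\tilde Y$, and define the Newton iterates
$$\theta_{j+1}=\theta_j-(\tilde G\tilde P)\circ\theta_j.$$
If $d$ denotes the distance to $E$, then $\dist(\theta_j,\tilde Y)=O(d^{2^j})$. The nearest point projections $\varphi_j$ of the $\theta_j$ to $\tilde Y$ all have the same $1$-jet along $E$. They are therefore diffeomorphisms of germs $(T,E)\to(\tilde Y,F)$. By the \L ojasiewicz inequality on $\tilde Y$, we have $|Q\circ\pi_0\circ\varphi_j|\geq c_jd^L$, with $c_j>0$ and $L$ independent of $j$.

Fix $j$ with $2^j>L$, extend $\pi_0$ regularly to the ambient space, and put $\tau=\pi_0\circ\theta_j\circ\beta^{-1}$. On the segment from $\tau(u)$ to $\pi_0\varphi_j\beta^{-1}(u)$, the quotient $P/Q$ is defined for small $u\neq0$ and tends to $0$ as $u\to0$. By Lemma~\ref{nearest} these segments lie in $W$. Hence $\nu\circ\tau$ has the same local degree as the homeomorphism germ $\pi_0\varphi_j\beta^{-1}$. Apply Lemma~\ref{flatten} to $(\tau,P(\tau)/Q(\tau))$ and put $\sigma_y=\tau\circ h$.

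\emph{Step 2: a global parametrization.} Choose a compact analytic surface $M$ and a homeomorphism $\iota:M\to Y_0$. Put $a_y=\iota^{-1}(y)$ for $y\in Z$. Choose analytic coordinates at $a_y$ so that $\iota$ and $\nu\circ\sigma_y$ have the same local degree. Loops of equal winding number in a punctured disc are homotopic. So $\iota$ is a uniform limit of maps that equal $\nu\circ\sigma_y$ near each $a_y$ and send the rest of $M$ smoothly into $Y_0\setminus Z$. Moving along the fibers of $\nu$, we write such a map as $\nu\circ\sigma'$. Here $\sigma':M\to\R^m$ is smooth, equals $\sigma_y$ near $a_y$, and maps all other points into $W$.

Let $\mathcal J$ be the coherent ideal sheaf on $M$ whose stalk at $a_y$ is $Q(\sigma_y)$ times the maximal ideal, and which is the unit ideal elsewhere. By Cartan's Theorems A and B, it has global generators $\delta_1,\dots,\delta_l$, and some analytic map $\sigma_0:M\to\R^m$ is congruent to $\sigma_y$ modulo $\mathcal J$ at each $a_y$. Write $\sigma'=\sigma_0+\sum\delta_ic_i$ with $c_i$ smooth. Replacing the $c_i$ by analytic approximations gives an analytic map $\sigma$ with
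$$|\sigma-\sigma'|\leq\varepsilon\,|Q(\sigma')|\quad\text{on }M,$$
where $\varepsilon>0$ is arbitrarily small. The quotient $P(\sigma)/Q(\sigma)$ is analytic at $a_y$, and it is small on a neighborhood of $a_y$ independent of $\varepsilon$. By Lemma~\ref{nearest} near the $a_y$, and by compactness elsewhere, $\nu\circ\sigma:M\to Y_0$ is well defined, analytic and uniformly close to $\iota$.

\emph{Step 3: conclusion.} Composing with $Y_0\to Y$, we obtain a homeomorphism $\iota':M\to Y$ and analytic maps $\Theta:M\to Y$ arbitrarily close to it. As $M$ is connected and $\Theta(M)\not\subset\Sing Y$, the set $\Theta^{-1}(\Sing Y)$ is nowhere dense. Let $f:|\K|\to Y$ be continuous. Using an analytic tubular neighborhood of $M$, approximate $\iota'^{-1}\circ f$ by a $\K$-analytic map $f_1:|\K|\to M$ sending no vertex into $\Theta^{-1}(\Sing Y)$. Then $\Theta\circ f_1$ is close to $f$, and Theorem~\ref{main} approximates it by $\K$-regular maps.
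\end{proof}

\end{document}
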